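\documentclass[11pt,a4paper]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}

\theoremstyle{definition}
\newtheorem{defin}{Definition}[section]
\newtheorem{remark}[defin]{Remark}
\newtheorem{example}[defin]{Example}
\theoremstyle{plain}
\newtheorem{lemma}[defin]{Lemma}
\newtheorem{proposition}[defin]{Proposition}
\newtheorem{theorem}[defin]{Theorem}
\newtheorem{corollary}[defin]{Corollary}
\numberwithin{equation}{section}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\PG}{\mathbf{P}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\KK}{\mathcal{K}}
\newcommand{\eps}{\varepsilon}
\newcommand{\id}{\mathrm{id}}
\newcommand{\ins}{\triangleleft}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Sym}{Sym}

\title{The Hopf algebra of divergent 2-graphs:\\ cofreeness and Dyson--Schwinger equations}
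\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The divergent diagrams of a renormalizable matrix or tensor field theory generate a Hopf algebra, in which the Green's functions obey a closed coproduct formula, the central identity. We determine when this Hopf algebra is cofree, and when the central identity can be strengthened to Dyson--Schwinger equations whose operators are Hochschild 1-cocycles on the whole algebra. For theories with one propagator that satisfy three natural power-counting conditions, the two questions have the same answer. There must be a single interaction, and it must be cubic, or quartic with no divergent one-loop channel fixed by its symmetries. In this case the Lie algebra of graph insertions is free and the Hopf algebra is a shuffle algebra, in spite of overlapping divergences. This covers the Grosse--Wulkenhaar model as well as local $\phi^3$ and $\phi^4$ theory. In melonic tensor field theories, by contrast, no cocycle produces the one-loop four-point graph.
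\end{abstract}

\tableofcontents

\section{Cocycles in combinatorially non-local field theories}

Perturbative renormalization is governed by a Hopf algebra of Feynman diagrams \cite{CK}. Th\"urigen \cite{Th} showed that this remains true for combinatorially non-local field theories, such as matrix and tensor field theories, whose diagrams are 2-graphs. His two main theorems state that 2-graphs generate a Hopf algebra \cite[Thm.~5.1]{Th} and that their symmetry-weighted series satisfies the central identity \cite[Thm.~4.6]{Th}. They leave open which Hopf algebra one obtains, and whether the central identity is the consequence of a stronger equation.

For rooted trees both points are understood. The Hopf algebra of rooted trees is cofree \cite{Fo}, or dually, free pre-Lie algebras are free as Lie algebras \cite{Fo,Ch}. Grafting onto a new root is a Hochschild \emph{1-cocycle}, that is, a linear map $B$ with
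\begin{equation}\label{eq:cocycle}
\Delta B=B\otimes 1+(\id\otimes B)\Delta .
\end{equation}
Green's functions are then defined by combinatorial Dyson--Schwinger equations built from such cocycles, and their coproduct formula follows by induction \cite{BK,Ye}.

For Feynman graphs, the role of $B$ is usually given to a weighted insertion into primitive graphs \cite{Kr}. This has been carried over to non-commutative field theory \cite{TK}, to a tensor field theory up to two loops \cite{ART}, and to quartic matrix field theory \cite{HT}. In these works relation~\eqref{eq:cocycle} is obtained for the particular arguments that occur in the Dyson--Schwinger equation. It cannot hold for insertion operators on the whole algebra. Indeed, if $B(1)\neq0$ then $\Delta B(x)$ contains $x\otimes B(1)$, so $B(x)\neq 0$ for homogeneous $x\neq0$, whereas three vertex corrections cannot be inserted into a graph with two vertices. So graphs differ from trees in two ways: a graph has only finitely many vertices to insert into, and divergent subgraphs may overlap.

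In this work we decide whether true cocycles exist nevertheless (Thm.~\ref{th:main}). If there is a single interaction, and it is cubic, or quartic and symmetric enough to move its divergent one-loop channels, then the Hopf algebra is a shuffle algebra. Moreover the Green's functions satisfy Dyson--Schwinger equations with cocycles defined on all of it. In every other regular theory (Def.~\ref{def:regular}) both statements fail. Thus the Hopf algebra is cofree for the Grosse--Wulkenhaar model and for real $\phi^4$ theory, but not for complex $|\phi|^4$ theory, nor for melonic tensor field theories. To our knowledge the positive result is new even for local $\phi^3$ and $\phi^4$ theory. As in \cite[Sec.~5]{Th} we allow only one type of field, so theories with several propagators are not treated.

The proof of freeness has two steps. A filtration of the insertion Lie algebra first suppresses the insertions that create overlaps. The homology of what remains is computed by simplicial complexes of forests, whose cohomology we show to be concentrated in top degree. For self-energy insertions we use Chapoton's argument \cite{Ch}. The forest complexes are relatives of chessboard complexes \cite{Zi}, of complexes of directed trees \cite{Ko} and of cycle-free chessboard complexes \cite{VZ}, and we treat them by the deletion-and-link method familiar from that subject.

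The paper is organized as follows. Sec.~\ref{sec:setting} fixes the class of theories and states the main theorem. Sec.~\ref{sec:overlap} decomposes divergent graphs into trees, and Sec.~\ref{sec:free} proves freeness. Sec.~\ref{sec:dse} constructs the Dyson--Schwinger equations, proves the converse, and ends with the examples of local, matrix and tensorial field theories.

\section{Divergent 2-graphs and their Hopf algebra}\label{sec:setting}

We recall the notions of \cite{Th} that are needed. A \emph{2-graph} is a graph whose half-edges carry strands, which are paired at the vertices and along the edges. The pairing at a vertex $v$ defines the \emph{vertex graph} $\gamma_v$, a graph on the half-edges at $v$. Following the strands through a connected 2-graph $\Gamma$ defines its \emph{boundary} $\partial\Gamma$, a graph on the legs of $\Gamma$. Ordinary Feynman graphs are the case without strands.

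A \emph{subgraph} $\Theta\subset\Gamma$ is a set of edges together with their end vertices. Its legs are the remaining half-edges at these vertices. The \emph{contraction} $\Gamma/\Theta$ replaces each component of $\Theta$ by a vertex whose vertex graph is the boundary of that component. The inverse operation is the \emph{insertion} $\Gamma\circ_{v,i}\Theta$ of a connected $\Theta$ along an isomorphism $i:\partial\Theta\to\gamma_v$.

In a given model, 2-graphs may carry an orientation, colours on the strands, or black and white half-edges. Such structure is inherited by subgraphs, boundaries and contractions, and all isomorphisms are required to preserve it.

\begin{defin}[theory]\label{def:theory}
A \emph{theory} $T$ consists of the following data.
\begin{enumerate}[label=(\arabic*),noitemsep]
\item A \emph{propagator} $\eps$, the vertex graph of a subdivided edge. All edges are of this type.
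\item A finite non-empty set of \emph{interactions}. These are vertex graphs with $n\ge3$ vertices, and $n$ is called the \emph{order}.
\item A set $\PG=\PG^e\sqcup\PG^v$ of \emph{divergent} graphs. These are unlabelled, connected, bridgeless 2-graphs with at least one edge, all of whose vertices are interactions. The \emph{propagator corrections} in $\PG^e$ have boundary $\eps$. The boundary of a \emph{vertex correction} in $\PG^v$ is an interaction.
\end{enumerate}
Propagator corrections are inserted into edges, and the bivalent vertex produced by contracting one is erased. We require that $\PG$ be closed under insertion, and that $\Gamma/\Theta\in\PG$ whenever $\Theta\subsetneq\Gamma$ both lie in $\PG$.
\end{defin}

The Hopf algebra $\HH_T$ is the polynomial algebra over $\Q$ on $\PG$ with
\begin{equation}\label{eq:coproduct}
\Delta\Gamma=\Gamma\otimes1+1\otimes\Gamma+\sum_{\emptyset\ne\Theta\subsetneq\Gamma}\Theta\otimes\Gamma/\Theta ,
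\end{equation}
where all components of $\Theta$ lie in $\PG$. It is graded by the loop number, connected, and finite-dimensional in each degree. This is the usual Connes--Kreimer form of the Hopf algebra of divergent 2-graphs. Compared with \cite{Th}, edgeless graphs are set to $1$, bivalent vertices are erased, and graphs with fewer than two legs are omitted.

\begin{defin}[insertion Lie algebra]
For $\Gamma,\Theta\in\PG$ let $\Gamma\ins\Theta$ be the sum of the insertions of $\Theta$ into $\Gamma$, over all vertices or edges and all isomorphisms $i$. This is a right pre-Lie product on the span $\LL_T$ of $\PG$. The \emph{insertion Lie algebra} is $\LL_T$ with $[\Gamma,\Theta]=\Gamma\ins\Theta-\Theta\ins\Gamma$.
\end{defin}

Let $\delta_\Gamma$ be the linear form that extracts the coefficient of $\Gamma$. The map $\Gamma\mapsto-|\Aut\Gamma|\,\delta_\Gamma$ identifies $\LL_T$ with the Lie algebra of infinitesimal characters in the graded dual of $\HH_T$. By the Milnor--Moore theorem, this dual is $U(\LL_T)$. See \cite{CK}; the count of insertions needed for 2-graphs is in the proof of \cite[Thm.~4.6]{Th}.

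The \emph{Green's function} with boundary $\rho$ is
\begin{equation}
X^\rho=\sum_{k\ge0}\alpha^kx^\rho_k,\qquad x_0^\rho=1,\qquad
x^\rho_k=\pm\sum_{\substack{\Gamma\in\PG,\ \partial\Gamma\cong\rho\\ k\text{ loops}}}\frac{|\Aut\rho|}{|\Aut\Gamma|}\,\Gamma ,
\end{equation}
with the minus sign for $\rho=\eps$ and the plus sign otherwise. Let $p^\rho_k$ be the part of $x^\rho_k$ that consists of primitive graphs.

\begin{defin}[bare graphs, channels, fish]
A \emph{self-energy} of $\Gamma$ is a proper, connected, bridgeless subgraph with two legs. A graph without self-energies is \emph{bare}.

A \emph{channel} is a partition of four half-edges into two pairs. A \emph{fish} consists of two quartic vertices joined by two edges. It determines a channel at each vertex, and an \emph{external channel} on its four legs. The fish is \emph{rigid} if every automorphism of its boundary fixes the external channel.
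\end{defin}

Def.~\ref{def:theory} also admits sets $\PG$ that have nothing to do with power counting. The following conditions collect the properties of just renormalizable models that we use. They are checked in the examples of Sec.~\ref{sec:dse}.

\begin{defin}[regular theory]\label{def:regular}
A theory is \emph{regular} if the following hold.
\begin{enumerate}[label=(R\arabic*)]
\item For each interaction $\gamma$ there are a propagator correction and a vertex correction all of whose vertices are of type $\gamma$. If $\gamma$ has order $n\ge5$, the vertex correction can be chosen with fewer than $n$ legs.
\item If there is only one interaction, of order $n$, then self-energies of divergent graphs are divergent. So are the connected bridgeless subgraphs with $n$ legs of bare vertex corrections.
\item If there is only one interaction and it is quartic, then in a divergent fish the channel at either vertex is mapped to the external channel by some isomorphism of vertex graphs.
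\end{enumerate}
\end{defin}

A graded coalgebra is \emph{cofree} if it is isomorphic to the span of words in a positively graded alphabet, with deconcatenation as coproduct. Equipped with the shuffle product, this is the \emph{shuffle algebra}.

\begin{theorem}[cofreeness and Dyson--Schwinger equations]\label{th:main}
Let $T$ be a regular theory.
\begin{enumerate}[label=\textup{(\Alph*)}]
\item Suppose that $T$ has a single interaction $\gamma$, of order $n$, and that either $n=3$, or $n=4$ and no divergent fish is rigid. Then $\LL_T$ is a free Lie algebra, and $\HH_T$ is isomorphic, as a graded Hopf algebra, to the shuffle algebra on its primitive elements. For $\rho\in\{\eps,\gamma\}$ and $k\ge1$ there are 1-cocycles $B^\rho_k:\HH_T\to\HH_T$ of degree $k$, with $B_k^\rho(1)=p_k^\rho$, such that
\begin{equation}\label{eq:dse}
\boxed{\;X^\rho=1+\sum_{k\ge1}\alpha^kB^\rho_k\big(X^\rho Q^k\big),\qquad Q=\frac{(X^\gamma)^{2/(n-2)}}{(X^\eps)^{n/(n-2)}}\;}
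\end{equation}
\item In every other case $\HH_T$ is not cofree. Moreover, some coefficient $x_k^\rho$ with $k\ge1$ lies outside the span of the images of all homogeneous 1-cocycles of positive degree. Hence no system of the form~\eqref{eq:dse} holds, whatever the arguments of the cocycles.
\end{enumerate}
\end{theorem}

Equation~\eqref{eq:dse} implies the central identity \cite{BK,Ye}. Part (B) shows that it is strictly stronger. Conditions (R1) and (R3) are used only for part (B).

\section{Self-energies and overlapping subgraphs}\label{sec:overlap}

In this section $T$ has a single interaction, of order $n\in\{3,4\}$, and satisfies (R2).

Let $\Gamma\in\PG$ have vertex set $V$, and attach its legs to an extra vertex $\infty$. For disjoint $X,Y\subset V\cup\{\infty\}$ let $e(X,Y)$ be the number of edges between them. For non-empty $X\subset V$ let $\ell(X)$ be the number of edges leaving $X$, legs included. Since $\Gamma$ is connected and bridgeless, $\ell(X)\ge2$. For disjoint $X,Y\subset V$,
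\begin{equation}\label{eq:union}
\ell(X\cup Y)=\ell(X)+\ell(Y)-2e(X,Y).
\end{equation}
Two sets \emph{overlap} if they meet and neither contains the other. The following is the classical uncrossing property of minimum cuts \cite{DKL}.

\begin{lemma}[uncrossing]\label{lem:uncross}
Let $\mu$ be the minimum of $\ell$, and let $A,B$ overlap with $\ell(A)=\ell(B)=\mu$. Then $\ell=\mu$ on $A\cap B$, $A\cup B$, $A\setminus B$ and $B\setminus A$. No edge joins $A\setminus B$ to $B\setminus A$, and no edge from $A\cap B$ leaves $A\cup B$. Finally, $e(A\cap B,A\setminus B)=e(A\cap B,B\setminus A)=\mu/2$.
\end{lemma}

\begin{proof}
Let $C$ be the complement of $A\cup B$ in $V\cup\{\infty\}$. Counting edges gives
\begin{align}
\ell(A)+\ell(B)&=\ell(A\cap B)+\ell(A\cup B)+2e(A\setminus B,B\setminus A)\label{eq:submod}\\
&=\ell(A\setminus B)+\ell(B\setminus A)+2e(A\cap B,C).\nonumber
\end{align}
Minimality of $\mu$ gives all claims but the last, which follows from~\eqref{eq:union}.
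\end{proof}

To \emph{dress} a graph is to replace each edge by a possibly empty string of propagator corrections.

\begin{lemma}[dressing]\label{lem:dress}
\begin{enumerate}[label=\textup{(\roman*)},noitemsep]
\item Every $\Gamma\in\PG$ is a dressing of a bare graph $b(\Gamma)\in\PG$. Both $b(\Gamma)$ and the dressing are determined by $\Gamma$.
\item In a bare vertex correction, $\ell\ge n$.
\item Inserting one bare vertex correction into another gives a bare graph.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Since $\ell\ge2$, a self-energy is the induced subgraph on a proper subset of $V$ with $\ell=2$. Two such sets $A,B$ cannot overlap, since the single edge between $A\cap B$ and $A\setminus B$ would be a bridge of the first self-energy. Hence the maximal self-energies are disjoint. They are divergent by (R2), and contracting them gives $b(\Gamma)\in\PG$. This graph is bare, because a self-energy in it would lift to one of $\Gamma$ that lies in no maximal one.

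Conversely, dress a bare graph $s$, and consider a self-energy that is not contained in an inserted graph. It overlaps no inserted graph and is bridgeless. So it contains a vertex of $s$, and it contains each string entirely or not at all. It would therefore come from a self-energy of $s$, which is impossible. Thus the maximal self-energies are exactly the inserted graphs.

(ii) Suppose that $X$ is minimal with $\ell(X)=2$. Then $X\neq V$, and the induced subgraph on $X$ is connected. A bridge in it would cut $X$ into two sets with $\ell=2$. So it is a self-energy, a contradiction. Hence $\ell\ge3$, and for $n=4$ all values of $\ell$ are even.

(iii) Let $A$ be the vertex set of the inserted graph. If $X\cap A=\emptyset$, then $\ell(X)\ge n$ by (ii). Otherwise $\ell(X)\ge\ell(X\cap A)+\ell(X\cup A)-\ell(A)\ge n$, by~\eqref{eq:submod} and by (ii) for the two graphs.
\end{proof}

\begin{defin}[tight sets, strong sets, nodes]
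Let $s$ be a bare vertex correction. A set $X\subset V$ is \emph{tight} if $\ell(X)=n$. A tight set is \emph{strong} if it overlaps no tight set. Let $\tau(s)$ be the number of strong sets with at least two elements. If $\tau(s)=1$, we call $s$ a \emph{node}.
\end{defin}

Singletons and $V$ are strong, and $|V|\ge2$ because $s$ has no self-loop. By~\eqref{eq:union} and $\ell\ge n$, the induced subgraph on a tight set with at least two elements is connected and bridgeless. By (R2) it is a bare vertex correction. For $n=3$ tight sets never overlap, since $\mu/2$ in Lemma~\ref{lem:uncross} must be an integer.

\begin{defin}[channel at a vertex]
Let $n=4$ and $u\in V\cup\{\infty\}$. Suppose that a tight set $Y\not\ni u$ is joined to $u$ by exactly two edges. These two edges and the other two at $u$ form the \emph{channel at $u$}. For $u=\infty$ it is called the \emph{external channel} of $s$.
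\end{defin}

A channel at $u$ need not exist, but it is unique if it does. If $Y,Y'$ gave different channels, their pairs of edges would share exactly one edge. Then $Y$ and $Y'$ would overlap, with an edge from $Y\cap Y'$ to $u$, contrary to Lemma~\ref{lem:uncross}. By~\eqref{eq:union}, the set $Y\cup\{u\}$ is tight if $u\in V$, and $V\setminus Y$ is tight if $u=\infty$.

Let $s',s''$ be bare vertex corrections and $v$ a vertex of $s'$. An isomorphism $i:\partial s''\to\gamma_v$ is \emph{aligned} if $s''$ has an external channel, $s'$ has a channel at $v$, and $i$ maps the first to the second. Otherwise it is \emph{transverse}. For $n=3$ every isomorphism is transverse.

\begin{lemma}[insertion and strong sets]\label{lem:insert}
Let $s=s'\circ_{v,i}s''$, and let $A$ be the vertex set of $s''$. Then $A$ is strong in $s$ if and only if $i$ is transverse. In that case the strong sets of $s$ are those of $s''$ and the preimages of those of $s'$, and $\tau(s)=\tau(s')+\tau(s'')$. Otherwise $\tau(s)<\tau(s')+\tau(s'')$.
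\end{lemma}

\begin{proof}
Suppose that a tight set $Z$ overlaps $A$, so that $n=4$. By Lemma~\ref{lem:uncross}, the sets $A\cap Z$ and $Z\setminus A$ are tight and joined by two edges. These are the only legs of $s''$ at $A\cap Z$, and the only edges from $Z\setminus A$ to $A$. So $i$ is aligned.

Conversely, let $i$ be aligned, with the two channels given by $Y''\subset A$ and by $Y'$ in $s'$. Replacing $Y''$ by $A\setminus Y''$ if necessary, we have $e(Y',Y'')=2$. Then $Y'\cup Y''$ is tight and overlaps $A$.

The tight sets of $s$ that do not overlap $A$ are those of $s''$ and the preimages of those of $s'$. Hence every strong set of $s$ comes from a strong set of $s''$ or of $s'$. If $A$ is not strong, the strong set $A$ of $s''$ does not occur, which gives the strict inequality. If $A$ is strong, all tight sets of $s$ are of the two kinds, and sets of different kinds do not overlap. So all strong sets of $s'$ and $s''$ occur.
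\end{proof}

\begin{proposition}[tree decomposition]\label{prop:tree}
\begin{enumerate}[label=\textup{(\roman*)},noitemsep]
\item Every bare vertex correction arises in a unique way from a rooted tree of nodes. Here each child is inserted into its own vertex of the parent, along an isomorphism that is transverse for these two nodes. Every such tree gives a bare vertex correction.
\item The external channel of the resulting graph is that of the root node, and the channel at a vertex is the one it has in its node. In both cases, one exists if and only if the other does.
\item If no divergent fish is rigid, then every node has a transverse insertion into every vertex of every node.
\end{enumerate}
\end{proposition}

\begin{proof}
The strong sets of $s$ form a rooted tree under inclusion. For a strong set $X$ with $|X|\ge2$, contract its children in the induced subgraph on $X$. By Lemma~\ref{lem:insert} the result is a node $s_X$, and $s$ is glued from these nodes.

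We first prove (ii) for this decomposition. A channel of a node clearly lifts to $s$, so we have to show that channels of $s$ descend.

Let $Y$ give the external channel of $s$, and let $Z\ne V$ be strong. If $Z\supsetneq Y$, then $Z$ overlaps the tight set $V\setminus Y$, which is impossible. So $Z$ lies in $Y$ or is disjoint from it. Hence $Y$ descends to the root node.

Next let $Y$ give the channel at $v$, and let $X$ be the parent of $\{v\}$. The tight set $Y\cup\{v\}$ meets $X$, so the two are nested. If $X\subsetneq Y\cup\{v\}$, then $X$ overlaps $Y$, which is impossible. So $Y\subset X$. A child of $X$ other than $\{v\}$ does not contain $v$ and does not overlap $Y\cup\{v\}$. Thus it lies in $Y$ or is disjoint from it, and $Y$ descends to $s_X$.

By (ii), an insertion of one glued graph into another is transverse if and only if it is transverse for the two nodes involved. Lemma~\ref{lem:insert} then shows that the gluing maps above are transverse. By induction on the number of nodes, it also shows that in any transversely glued tree the strong sets with at least two elements are exactly those given by a node and its descendants. This proves (i).

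For (iii), let the node to be inserted have an external channel, given by $Y$. Contracting $Y$ and its complement gives a divergent fish with the same boundary and the same external channel. This fish is not rigid. So the isomorphisms onto $\gamma_v$ send the channel to at least two different channels, and one of them is transverse.
\end{proof}

\section{The forest complex and freeness of the Lie algebra}\label{sec:free}

A positively graded Lie algebra is free if and only if its Chevalley--Eilenberg homology $H_2$ vanishes, since $H_2$ is the space of minimal relations. We will compute this homology by means of the following complexes.

\begin{defin}[forest complex]
Take $N\ge1$ nodes, where node $a$ has $k_a$ \emph{slots}. For each node $a$ and each slot $v$ of another node, fix a non-empty finite set of labels. An \emph{arrow} is a triple $(a,v,\lambda)$, where $\lambda$ is one of these labels. A set of arrows is a face of the \emph{forest complex} $\Phi$ if no node starts two arrows, no slot receives two, and the arrows form no directed cycle on the nodes.
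\end{defin}

A face with $N-j$ arrows is a forest of $j$ rooted trees, so $\dim\Phi\le N-2$.

\begin{lemma}[cohomology of the forest complex]\label{lem:forest}
Suppose that, for some numbering of the nodes, $(k_1,\dots,k_N)\ge(0,1,2,2,\dots,2)$ entry by entry. Then the reduced cohomology of $\Phi$ is concentrated in degree $N-2$.
\end{lemma}

\begin{proof}
Call such slot numbers \emph{ample}. We use induction on the total number of slots. For $N=1$ the complex is $\{\emptyset\}$ and the claim holds, so let $N\ge2$.

Let $(a,v,\lambda)$ be an arrow, with $v$ a slot of $b$. Its link is a forest complex on $N-1$ nodes, in which $a$ and $b$ are merged. The merged node has the outgoing arrows of $b$ to the other nodes, and it has $k_a+k_b-1$ slots. Ampleness gives $\max(k_a,k_b)\ge1$, so this number is at least $\min(k_a,k_b)$. Hence the link is ample, and by induction its cohomology is concentrated in degree $N-3$.

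Suppose first that a slot $v$ can be deleted so that the slot numbers remain ample, and let $\Phi'$ be the resulting subcomplex. Each face outside $\Phi'$ contains exactly one arrow into $v$. So the relative cochain complex of $(\Phi,\Phi')$ is the direct sum of the augmented cochain complexes of the links of these arrows, shifted by one. Its cohomology lies in degree $N-2$, and so does that of $\Phi'$ by induction. The long exact sequence gives the claim.

In the remaining case the slot numbers are exactly $(0,1,2,\dots,2)$. Let $v$ be the slot of node $2$, and fix an arrow $u=(1,v,\lambda)$. Consider the filtration
\[
\Phi_0\subset\Phi_1\subset\Phi ,
\]
where $\Phi_0$ is the closed star of $u$, and $\Phi_1$ consists of $\Phi_0$ and all faces not using $v$. The star is a cone and has no reduced cohomology.

Node $1$ has no slots, so it lies on no cycle. Therefore a face that uses neither $v$ nor an arrow starting at $1$ lies in $\Phi_0$. So the faces in $\Phi_1\setminus\Phi_0$ are those that avoid $v$ and contain an arrow $(1,v',\lambda')$ with $v'\neq v$. For each such arrow, the rest of the face ranges over the forest complex on the nodes $2,\dots,N$ with $v$ and $v'$ deleted. Its slot numbers are again $(0,1,2,\dots,2)$, up to order. By induction, the cohomology of $(\Phi_1,\Phi_0)$ lies in degree $N-2$.

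Finally, the faces in $\Phi\setminus\Phi_1$ are those that contain an arrow into $v$ other than $u$. As before, $(\Phi,\Phi_1)$ is computed by links and has cohomology only in degree $N-2$. The claim follows.
\end{proof}

From now on in this section, $T$ satisfies (R2) and the hypothesis of Thm.~\ref{th:main}(A). Write $\LL_T=\LL^e\oplus\LL^v$ according to $\PG=\PG^e\sqcup\PG^v$. The space $\LL^e$ is a pre-Lie subalgebra. For a bare graph $s$, let $M(s)$ be the span of its dressings. It is a right $U(\LL^e)$-module by insertion into edges.

All modules below are non-negatively graded. We use two standard facts: a direct summand of a free module is free, and the tensor product of a free module with any module is free. In particular, the coinvariants of a free module under a finite group of module automorphisms are free.

\begin{lemma}[self-energy insertions]\label{lem:self}
Each $M(s)$ is a free $U(\LL^e)$-module, and $H_2(\LL^e)=0$.
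\end{lemma}

\begin{proof}
Let $W$ be spanned by the isomorphism classes of pairs $(\Theta,i)$ with $\Theta\in\PG^e$ and $i:\partial\Theta\to\eps$ an isomorphism. The dressings of one edge span the space $D$ of words in $W$. The elements $\bar\Theta=\sum_i(\Theta,i)$ of $W$ are linearly independent. A graph $\Theta$ acts on a word by shuffling in the letter $\bar\Theta$, plus insertions into the existing letters, which preserve the length.

Filter $D$ by length and $U(\LL^e)$ by the Poincar\'e--Birkhoff--Witt filtration. Then $\gr D$ is the shuffle algebra on $W$, and $\Sym(\LL^e)$ acts on it by multiplication with the letters $\bar\Theta$. The shuffle algebra is a polynomial ring on the Lyndon words in any ordered basis of $W$ \cite{Ra}, and these include the letters. So $\gr D$ is free over $\Sym(\LL^e)$, and a homogeneous basis lifts to a basis of $D$ over $U(\LL^e)$. Since $s$ has at least one edge, $M(s)$ is a non-trivial tensor power of $D$, hence free.

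By Lemma~\ref{lem:dress}, $\LL^e=\bigoplus_sM(s)_{\Aut s}$, summed over bare propagator corrections. So $\LL^e$ is a free right module under $\ins$. We conclude as in \cite{Ch}. Extend $\ins\,\Theta$ to a derivation of $\Sym(\LL^e)$. The formula $u\cdot\Theta=u\Theta+u\ins\Theta$ defines a right module structure on $\Sym(\LL^e)$, and acting on $1$ identifies this module with $U(\LL^e)$ \cite{OG}. The augmentation ideal corresponds to $\Sym^{\ge1}(\LL^e)$. It is filtered by the submodules $\Sym^{\ge j}(\LL^e)$, finitely in each degree, and the quotients $\Sym^j(\LL^e)$, $j\ge1$, are free. Hence the augmentation ideal is free. So the trivial module has a free resolution of length one.
\end{proof}

\begin{theorem}[freeness]\label{th:free}
The Lie algebra $\LL_T$ is free.
\end{theorem}

\begin{proof}
\emph{The filtration.} Give $\Gamma$ the weight $w(\Gamma)=\tau(b(\Gamma))\ge1$ if $\Gamma\in\PG^v$, and $w(\Gamma)=0$ if $\Gamma\in\PG^e$. The terms of $\Gamma\ins\Theta$ are of three kinds.
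\begin{itemize}[noitemsep]
\item An insertion into an edge has weight $w(\Gamma)=w(\Gamma)+w(\Theta)$.
\item An insertion of a vertex correction into a propagator correction, or into a self-energy of $\Gamma$, has weight $w(\Gamma)<w(\Gamma)+w(\Theta)$.
\item An insertion of a vertex correction at a vertex of $b(\Gamma)$, with $\Gamma\in\PG^v$, is a dressing of the bare graph $b(\Gamma)\circ_{v,i}b(\Theta)$. By Lemma~\ref{lem:insert}, its weight is $w(\Gamma)+w(\Theta)$ if $i$ is transverse, and smaller otherwise.
\end{itemize}
So the weight filters $\LL_T$. In each loop degree the Chevalley--Eilenberg complex is finite-dimensional and filtered, so it suffices to prove $H_2(\gr\LL_T)=0$.

In $\gr\LL_T$ only the edge insertions and the transverse insertions of the third kind survive. Denote the latter by $\ins_0$. Thus $\LL^v$, with the bracket defined by $\ins_0$, is an ideal of $\gr\LL_T$. The quotient is $\LL^e$, which acts on $\LL^v$ by insertion into edges.

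\emph{The complex of $\LL^v$.} Up to an overall sign, the differential on $\Lambda^j\LL^v$ is
\begin{equation}\label{eq:CE}
\Gamma_1\wedge\dots\wedge\Gamma_j\longmapsto\sum_{p\ne q}(-1)^{q-1}\,\Gamma_1\wedge\dots\wedge(\Gamma_p\ins_0\Gamma_q)\wedge\dots\wedge\Gamma_j ,
\end{equation}
where the product stands in the place of $\Gamma_p$ and the factor $\Gamma_q$ is omitted.

Let $S=(s_1,\dots,s_N)$ be a list of nodes. Let $G_S$ be the automorphism group of their disjoint union, and $\sgn$ the sign of the induced permutation of the nodes. Put $M_S=M(s_1)\otimes\dots\otimes M(s_N)$. Let $\Phi_S$ be the forest complex whose slots are the vertices of the nodes and whose labels are the transverse isomorphisms. The label sets are non-empty by Prop.~\ref{prop:tree}(iii). Every node has at least two slots, so Lemma~\ref{lem:forest} applies to $\Phi_S$.

We claim that there is an isomorphism of complexes of $U(\LL^e)$-modules
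\begin{equation}\label{eq:iso}
\Lambda^j\LL^v\cong\bigoplus_{S}\big(\tilde C^{N-j-1}(\Phi_S)\otimes\sgn\otimes M_S\big)_{G_S}\qquad(j\ge1).
\end{equation}
Here $S$ runs over lists up to isomorphism and reordering, $\tilde C$ is the augmented rational cochain complex, and $\LL^e$ acts on the right-hand side through $M_S$.

To see this, take a face with $N-j$ arrows and a dressing of the nodes. Orient the face by listing the nodes $a_1,\dots,a_{N-j}$ at which its arrows start, and let $r_1,\dots,r_j$ be the roots. Gluing along the arrows gives vertex corrections $\Gamma_{r_1},\dots,\Gamma_{r_j}$. Send the corresponding basis element to
\[
\sgn(a_1,\dots,a_{N-j},r_1,\dots,r_j)\;\Gamma_{r_1}\wedge\dots\wedge\Gamma_{r_j}.
\]
By Lemma~\ref{lem:dress}(i) and Prop.~\ref{prop:tree}(i), every list of $j$ vertex corrections arises from a face, an ordering of its roots and a dressing. These data are unique up to the action of $G_S$. So the map is bijective on coinvariants. By Prop.~\ref{prop:tree}(ii), the terms of $\Gamma_{r_p}\ins_0\Gamma_{r_q}$ correspond exactly to the arrows from $r_q$ to unused slots in the tree of $r_p$. Appending $r_q$ to the list $a_1,\dots,a_{N-j}$ produces the sign $(-1)^{q-1}$. Hence~\eqref{eq:CE} is the simplicial coboundary, up to a sign depending only on the degree. Finally, insertion into edges changes only the dressing. This proves~\eqref{eq:iso}.

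\emph{Conclusion.} Taking coinvariants of a finite group is exact over $\Q$. So Lemma~\ref{lem:forest} gives $H_j(\LL^v)=0$ for $j\ge2$, and
\[
H_1(\LL^v)=\bigoplus_S\big(\tilde H^{N-2}(\Phi_S)\otimes\sgn\otimes M_S\big)_{G_S}.
\]
By Lemma~\ref{lem:self} this is a free $U(\LL^e)$-module. The terms of total degree two in the Hochschild--Serre spectral sequence are
\[
H_2(\LL^e),\qquad H_1\big(\LL^e,H_1(\LL^v)\big),\qquad H_0\big(\LL^e,H_2(\LL^v)\big).
\]
All three vanish, and therefore $H_2(\gr\LL_T)=0$.
\end{proof}

\begin{corollary}[shuffle algebra]\label{cor:shuffle}
The Hopf algebra $\HH_T$ is the shuffle algebra on its graded space $\Pi$ of primitive elements. If $N_m$ is the number of divergent graphs with $m$ loops, then
\[
1-\sum_{m\ge1}\dim\Pi_m\,t^m=\prod_{m\ge1}(1-t^m)^{N_m}.
\]
Every quotient of $\HH_T$ by a graded Hopf ideal is again a shuffle algebra. This applies, for instance, when graphs with self-loops are set to zero.
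\end{corollary}

\begin{proof}
The enveloping algebra of a free Lie algebra is a tensor algebra with primitive generators, and its graded dual is the shuffle algebra. The formula compares the two expressions for the Hilbert series. A graded quotient is dual to the enveloping algebra of a graded Lie subalgebra of $\LL_T$. By the Shirshov--Witt theorem, subalgebras of free Lie algebras are free \cite{Re}.
\end{proof}

\section{Dyson--Schwinger equations and the obstruction to cocycles}\label{sec:dse}

For a single interaction, the central identity takes the form
\begin{equation}\label{eq:central}
\Delta X^\rho=\sum_{k\ge0}\alpha^k\,X^\rho Q^k\otimes x^\rho_k .
\end{equation}
This is \cite[Thm.~4.6]{Th} with the bivalent vertices resummed; see also \cite{Kr,Ye,HT}. We recall the count. A term $\Theta\otimes\Gamma/\Theta$ with $\Theta\ne\Gamma$ amounts to a graph $\Gamma'\in\PG$, with a vertex correction or nothing at each vertex, and a string of propagator corrections on each edge. With the symmetry factors, each vertex contributes $X^\gamma$ and each edge contributes $\sum_j(1-X^\eps)^j=1/X^\eps$. If $\Gamma'$ has $k$ loops and boundary $\rho$, the product of these factors is $X^\rho Q^k$.

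\begin{proof}[Proof of Thm.~\ref{th:main}(A)]
By Thm.~\ref{th:free} and Cor.~\ref{cor:shuffle}, only the cocycles remain to be constructed. Identify $\HH_T$ with the span of words in $\Pi$. For a linear map $\beta:\HH_T\to\Pi$ define
\[
B_\beta(u)=\sum_{u=u'u''}u'\,\beta(u''),
\]
where juxtaposition is concatenation and $u',u''$ may be empty. Deconcatenating the right-hand side shows that $B_\beta$ satisfies~\eqref{eq:cocycle}. Moreover $B_\beta(1)=\beta(1)$.

Fix $\rho$ and drop it from the notation. Let $y_{k,m}$ be the coefficient of $\alpha^m$ in $XQ^k$. Since $\Delta$ is multiplicative, \eqref{eq:central} gives
\begin{equation}\label{eq:y}
\Delta x_N=\sum_{l=0}^Ny_{l,N-l}\otimes x_l,\qquad \Delta y_{k,m}=\sum_{j=0}^my_{k+j,m-j}\otimes y_{k,j}.
\end{equation}
Start with maps $\beta_k$ of degree $k$ that satisfy $\beta_k(1)=p_k$ and vanish in positive degrees. Write $B_k=B_{\beta_k}$ and $z_N=\sum_{k=1}^NB_k(y_{k,N-k})$. We adjust the $\beta_k$ inductively so that $z_N=x_N$ for all $N\ge1$. A map $\beta_k$ is altered only if $x_k\ne0$.

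Assume that $z_l=x_l$ for $l<N$. By~\eqref{eq:cocycle} and~\eqref{eq:y},
\[
\Delta z_N=z_N\otimes1+\sum_{l=1}^Ny_{l,N-l}\otimes z_l .
\]
Comparing with~\eqref{eq:y} shows that $x_N-z_N$ is primitive.

Suppose that $x_k\neq0$ and $y_{k,N-k}\ne0$ for some $1\le k<N$. Change $\beta_k$ in degree $N-k$ so that $\beta_k(y_{k,N-k})$ increases by $x_N-z_N$. This gives $z_N=x_N$, and it affects neither $\beta_k(1)$ nor any $z_l$ with $l<N$.

If there is no such $k$, then $x_N$ is primitive by~\eqref{eq:y}. All its graphs have coefficients of the same sign, so nothing cancels in~\eqref{eq:coproduct}, and each of them is primitive. Hence $x_N=p_N$. For each $k<N$, either $y_{k,N-k}=0$, or $x_k=0$ and then $B_k=0$. So $z_N=B_N(1)=p_N$ as well.
\end{proof}

The cocycles obtained in this way depend on a choice of free generators of $\LL_T$. We do not claim that they are canonical.

For the converse, we show that a small Lie subalgebra is invisible to all cocycles.

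\begin{theorem}[obstruction]\label{th:obstruction}
Let $\HH$ be a connected graded commutative Hopf algebra over $\Q$, finite-dimensional in each degree. Let $\KK$ be a graded Lie algebra of infinitesimal characters of $\HH$, with $\dim\KK\ge2$ and $\dim\KK_m$ bounded in $m$. Then $f\circ B=0$ for all $f\in\KK$ and all homogeneous 1-cocycles $B$ of positive degree. In particular, $\HH$ is not cofree.
\end{theorem}

\begin{proof}
Let $U$ be the graded dual of $\HH$, with the convolution product. For $f,g\in U$ with $g(1)=0$, \eqref{eq:cocycle} gives $(f*g)\circ B=f*(g\circ B)$. So the transpose of $B$ is a homomorphism of left modules from the augmentation ideal of $U$ to $U$, and it lowers degrees.

Put $R=U(\KK)$, with augmentation ideal $R_+$. By the Poincar\'e--Birkhoff--Witt theorem, $R$ has no zero divisors, and $U$ is a free left $R$-module with a homogeneous basis. Each coordinate of the transpose therefore restricts to a left $R$-linear map $\varphi:R_+\to R$ of some degree $-a<0$. It suffices to show that $\varphi=0$.

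The Hilbert series $h(t)=\prod_m(1-t^m)^{-\dim\KK_m}$ of $R$ converges for $0\le t<1$. Since $\dim\KK\ge2$, it grows at least like a constant times $(1-t)^{-2}$ as $t\to1$. If $\varphi$ were injective, then $h(t)-1\le t^ah(t)$, that is, $h(t)\le(1-t^a)^{-1}$. This is impossible, so there is a homogeneous $y\neq0$ with $\varphi(y)=0$.

Suppose that $\varphi(x)\neq0$ for some homogeneous $x$. If $ux=vy$ with $u,v\in R$, then $u\varphi(x)=0$ and so $u=0$. Hence $Rx\cap Ry=0$, and
\[
(t^{\deg x}+t^{\deg y})\,h(t)\le h(t).
\]
This fails for $t$ near $1$. Thus $\varphi=0$.

In a cofree coalgebra, every non-empty word lies in the image of the cocycle that appends its last letter. If $\HH$ were cofree, $\KK$ would therefore vanish on all elements of positive degree, which is absurd.
\end{proof}

\begin{proof}[Proof of Thm.~\ref{th:main}(B)]
In each case we find a Lie algebra $\KK$ as in Thm.~\ref{th:obstruction} that contains a non-zero sum of forms $\delta_\Gamma$. Such a sum does not vanish on some $x_k^\rho$ with $k\ge 1$, so the theorem gives both assertions. Homogeneous components of cocycles are cocycles, so a system~\eqref{eq:dse} with inhomogeneous cocycles is excluded as well.

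\emph{Several interactions.} Let $\gamma\neq\gamma'$ be interactions. By (R1), choose vertex corrections $\Gamma$ and $\Gamma'$ built only from $\gamma$ and only from $\gamma'$, respectively. If $\partial\Gamma\cong\gamma$ and $\partial\Gamma'\cong\gamma'$, then neither graph can be inserted into the other. So $\delta_\Gamma$ and $\delta_{\Gamma'}$ span an abelian Lie algebra $\KK$ of dimension two.

Otherwise we may assume $\partial\Gamma\not\cong\gamma$. Insert into an edge of $\Gamma$ a propagator correction built only from $\gamma$. The new graph and $\Gamma$ contain no vertex of their common boundary type, so again they give two commuting forms.

\emph{One interaction.} By (R1) its order is at most four. So we may assume that it is quartic and that there is a rigid divergent fish. Its external channel defines a channel $\kappa$ of $\gamma$ that is fixed by $\Aut\gamma$. Hence $\kappa$ is defined on every vertex and every boundary of type $\gamma$.

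Call a graph in $\PG^v$ a \emph{$\kappa$-chain} if its vertices form a row, consecutive vertices are joined by two edges, and the left and right pairs at each vertex form the channel $\kappa$. Such a graph is bare. By (R3), the rigid fish is a $\kappa$-chain.

Two consecutive vertices of a $\kappa$-chain form a fish. It is divergent by (R2), and has external channel $\kappa$ by (R3). By induction, every interval of a $\kappa$-chain is a $\kappa$-chain with external channel $\kappa$, and contracting a proper interval leaves a $\kappa$-chain. Since $\kappa$ is invariant, inserting one $\kappa$-chain into another gives a $\kappa$-chain. In particular, $\kappa$-chains exist at every loop order.

Let $e_m$ be the sum of $\delta_\Gamma$ over the $\kappa$-chains with $m$ loops. A chain with $a+b$ loops has $b+1$ intervals with $a$ loops. So $e_a*e_b=(b+1)e_{a+b}$ on connected graphs, and
\begin{equation}\label{eq:witt}
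[e_a,e_b]=(b-a)\,e_{a+b}.
\end{equation}
We take for $\KK$ the span of the $e_m$, which is the positive part of the Witt algebra.
\end{proof}

We end by applying the results to local scalar theories and to the two families of models discussed in \cite{Th}.

\begin{example}[local scalar field theories]
For a real scalar field there are no strands, and every bijection of legs is an isomorphism. In $\phi^3_6$ and $\phi^4_4$ theory, $\PG$ consists of all connected bridgeless graphs with $2$ or $n$ legs. Conditions (R1)--(R3) are immediate. For $n=4$, the symmetric group permutes the three channels transitively. So both Hopf algebras are shuffle algebras, and~\eqref{eq:dse} holds.

In $\phi^6_3$ theory, with quartic and sextic interactions and all graphs with $2$, $4$ or $6$ legs, part (B) applies.

For complex $|\phi|^4$ theory, half-edges are black or white, and edges join opposite colours. The channel that separates black from white is invariant, and the other two are exchanged by an automorphism. In a fish, either all three channels are the invariant one or none is, so (R3) holds. The fish whose two edges have the same direction is rigid. So this Hopf algebra is not cofree.
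\end{example}

\begin{example}[matrix field theories and the Grosse--Wulkenhaar model]
In Hermitian matrix field theory the interactions are oriented polygons. In the just renormalizable cubic and quartic models, $\PG$ consists of the connected bridgeless maps with $2$ or $n$ legs that have genus zero and one boundary component \cite{GW,Th}. These are the maps that can be drawn in a disc with their legs on its boundary. This class is closed under insertion and contraction, and it satisfies (R1).

For (R2), let $\Theta$ be a connected subgraph of $\Gamma\in\PG$ with $j$ legs, and suppose that one of them points into a bounded face of $\Theta$. Since $\Gamma$ is bridgeless, at least two do. Filling in all bounded faces of $\Theta$ gives a vertex set with $\ell\le j-2$. For $j=2$ this contradicts $\ell\ge2$. For $j=n$ and a bare vertex correction $\Gamma$, it contradicts Lemma~\ref{lem:dress}(ii), whose proof does not use (R2). So in both cases all legs lie in the outer face, as required.

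In a divergent fish, each of the three channels pairs neighbouring half-edges. The square has two such channels, and a quarter turn exchanges them. So (R3) holds and no divergent fish is rigid.

Therefore the Hopf algebras of the cubic model and of the quartic Grosse--Wulkenhaar model are shuffle algebras. In particular, the Green's functions studied in \cite{HT} satisfy Dyson--Schwinger equations with cocycles defined on the whole Hopf algebra. The sextic model, with vertex weights that make all disc maps with $2$, $4$ or $6$ legs divergent, has both a quartic and a sextic interaction. It falls under part (B).
\end{example}

\begin{example}[tensorial field theories]
Consider a complex tensorial field theory of rank $r\ge2$, with arguments of dimension $d$ and propagator weight $2\zeta$, and put $d_r=d(r-1)$. Suppose that its interactions include the quartic melonic vertex of some colour $c$. This vertex consists of two black--white pairs. Each pair is joined by the $r-1$ strands of colours other than $c$, and two strands of colour $c$ join the pairs to each other.

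Let $C_m$ be the chain of $m+1$ such vertices, in which consecutive ones are joined pair to pair. It has $2m$ edges and $(r-1)m$ internal faces, and its boundary is the same vertex graph. With the vertex weight $4\zeta-d_r$ of \cite[Sec.~5]{Th}, its degree of divergence is
\[
d_rm-4\zeta m+(m+1)(4\zeta-d_r)=4\zeta-d_r .
\]
So all $C_m$ diverge when $d_r\le4\zeta$, which is the range where quartic interactions are renormalizable.

Isomorphisms preserve colours and hence the pairs. So every insertion of $C_a$ into $C_b$ gives $C_{a+b}$, and the forms $\delta_{C_m}$ satisfy~\eqref{eq:witt}. This uses only the shape of the coproduct~\eqref{eq:coproduct}. No regularity assumption is needed, and the other interactions and divergent graphs play no role.

By Thm.~\ref{th:obstruction}, the Hopf algebra is not cofree. Moreover, no $C_m$ occurs in any value of a 1-cocycle of positive degree. This applies to the quartic complex matrix model, to the Ben Geloun--Rivasseau model with the weights of \cite{Th}, and to the rank-five quartic model of \cite{ART}. For the last model, it shows that the cocycle relations checked in \cite{ART} cannot be extended to the whole Hopf algebra, however the operators are redefined on other arguments.
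\end{example}

\end{document}
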